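\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\snr}{\mathsf{SNR}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ent}{\operatorname{ent}}
\newcommand{\argmin}{\mathop{\rm argmin}}

\title{Sharp Minimax Clustering in High-Dimensional\\ Anisotropic Gaussian Mixture Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimax misclustering rate for a mixture of $k$ Gaussians in $\R^d$ with an unknown and arbitrarily ill-conditioned common covariance matrix. The dimension may be proportional to the sample size $n$, or nearly equal to it. Suppose that the centers are $\Delta$ apart in Mahalanobis distance and that each cluster has at least $\alpha n/k$ points. If $(n-d)\log\Delta\ge(1+\varepsilon)d\log k$, the minimax rate is $\exp(-(1+o(1))J)$, up to an additive term smaller than every power of $1/n$, where
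\[
J=\Big(1-\frac dn\Big)\frac{\Delta^4}{8(\Delta^2+2kd/(\alpha n))}.
\]
If $(n-d)\log\Delta\le(1-\varepsilon)d\log k$, consistent clustering is impossible. We assume only that $J\gg\log k$ and $n-d\gg k^2\log n$. A leave-one-out form of the adjusted Lloyd's algorithm attains the exponent $J$ in $\log n$ iterations from a rough initialization. For well-conditioned covariance matrices and $\Delta\gg k$, the whole procedure runs in polynomial time.
\end{abstract}

\section{Introduction}

The Gaussian Mixture Model (GMM) is the basic setting in which the accuracy of clustering can be worked out exactly. We study its anisotropic form with a common covariance matrix,
\begin{equation}\label{model}
Y_j=\theta^*_{z^*_j}+\epsilon_j,\qquad \epsilon_j\stackrel{iid}{\sim}\N(0,\Sigma^*),\qquad j\in[n].
\end{equation}
The number $k\ge2$ of clusters is known, while the centers $\theta^*_1,\dots,\theta^*_k\in\R^d$ and the matrix $\Sigma^*$ are not. An estimator of the labels $z^*\in[k]^n$ is judged by the fraction of points that it misclusters. The signal-to-noise ratio $\snr$ is the smallest Mahalanobis distance between two centers.

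The isotropic case is well understood. In low dimension the minimax rate is $\exp(-(1+o(1))\snr^2/8)$, and Lloyd's algorithm attains it \cite{LZ,GZ}. In high dimension the cost of learning the centers reduces the exponent to the order $\min(\snr^2,\,n\,\snr^4/(kd))$ \cite{GV,EGV}. Sharp thresholds for exact recovery are known for two clusters \cite{Nd} and for $k\lesssim\log n/\log\log n$ \cite{CY}.

For unknown $\Sigma^*$, Chen and Zhang \cite{CZ} proved that an adjusted Lloyd's algorithm, which re-estimates $\Sigma^*$ at each step, attains the rate $\exp(-(1+o(1))\snr^2/8)$. Their Theorem 2.2 assumes $kd=O(\sqrt n)$, $\snr/k\to\infty$ and a bounded condition number. For two symmetric clusters, Davis, D\'iaz and Wang \cite{DDW} obtained the same rate for arbitrary $\Sigma^*$ when $d\log n=o(n)$, using the maximum likelihood estimator. For general $k$ they obtained an exponent of the right order. Bing, Kong and Li \cite{BKL} proved a bound $\exp(-c\,\snr^2)$ for a suitably initialized EM algorithm, under logarithmic separation and with $n$ at least of order $dk^2$ up to logarithms. Huang and Gu \cite{HG} treat $d\gtrsim n$ by a spectral method, with rates governed by projections of the covariance matrices. These results leave open the sharp rate over all $\Sigma^*$ when $d$ is comparable to $n$, and the largest dimension in which the exponent $\snr^2/8$ survives. We answer both questions.

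The first contribution concerns the fundamental limits. Over the class $\snr\ge\Delta$, the minimax exponent is the quantity $J$ of the abstract as long as $\Delta^{n-d}$ exceeds $k^d$ by a power. When $\Delta^{n-d}$ falls short of $k^d$ by a power, no method is consistent, although $J\to\infty$ (Theorem \ref{thm:main}). In particular, the exponent $\Delta^2/8$ is attainable exactly when $d=o(n)$ and $kd=o(n\Delta^2)$. The expression $J$ is familiar from supervised learning, where it is the exponent in the Deev--Raudys formula for the error of Fisher's rule \cite{RY}. What we show is that it can be reached without labels, for growing $k$, and that no procedure does better.

The second contribution is computational. We modify the algorithm of \cite{CZ} so that a point takes no part in its own reassignment. The modified algorithm attains the exponent $J$ within $\log n$ iterations whenever $k\log n=o(n-d)$, with no assumption on $\Sigma^*$ (Theorem \ref{thm:alg}). If the condition number is bounded and $\snr/k\to\infty$, as in \cite{CZ}, a spectral initialization gives a polynomial-time method for all $d\le(1-c)n$ (Corollary \ref{cor:poly}).

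Some questions remain. For arbitrary $\Sigma^*$ our initialization takes exponential time; a computational barrier is conjectured in \cite{DDW}. We do not resolve the critical window $(n-d)\log\Delta\sim d\log k$, the range $J=O(\log k)$, or the exact exponent for a fixed finite condition number. We also do not treat the heterogeneous model of \cite{CZ}.

\paragraph{Paper Organization.} Section \ref{sec:2} gives the lower bound and the iterative algorithm. Section \ref{sec:3} constructs the general initialization and states the minimax theorem. Sections \ref{sec:4} and \ref{sec:5} contain the proofs, and Section \ref{sec:6} the technical lemmas.

\paragraph{Notation.} The quantities $d<n$, $k$ and $\Delta$ may depend on $n$, and all statements are for large $n$. We put $\gamma=d/n$, $\rho=1-\gamma$ and $q=n-d-k$. The data matrix $Y\in\R^{n\times d}$ has rows $Y_j^T$. For a labeling $z$, the matrix $Z\in\R^{n\times k}$ has rows $e_{z_j}^T$, and $V_z$ is its column space. We write $U=V_{z^*}$. For a subspace $V$, $P_V$ is the orthogonal projection onto $V$ and $W(V)=Y^T(I-P_V)Y$. Thus $W(z):=W(V_z)$ is the within-cluster scatter matrix. The symbols $H(z)$ and $H(z'|z)$ denote the entropy of $z_j$ and the conditional entropy of $z'_j$ given $z_j$, for $j$ uniform on $[n]$. An event holds \emph{with overwhelming probability} (w.o.p.) if, for any fixed $K$, it fails with probability at most $n^{-K}$. Constants $c,C>0$ may depend on $K$ and $\alpha$.

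\section{GMM with an Unknown Common Covariance Matrix}\label{sec:2}

\subsection{Model}

\paragraph{Signal-to-noise Ratio.} In the model \eqref{model}, let $\Delta_{ab}=\|\Sigma^{*-1/2}(\theta_a^*-\theta_b^*)\|$ and $\snr=\min_{a\ne b}\Delta_{ab}$. Fix $\alpha\in(0,1)$. Let $\mathcal P(\Delta)$ be the set of all $(z^*,\theta^*,\Sigma^*)$ such that $\Sigma^*\succ0$, $\snr\ge\Delta$, and every cluster has at least $\alpha n/k$ points. Two quantities govern the problem:
\[
J=\frac{\rho\,\Delta^4}{8(\Delta^2+2k\gamma/\alpha)},\qquad \Psi=\frac{(n-d)\log\Delta}{d\log k}.
\]
We will use the elementary bounds
\begin{equation}\label{Jfacts}
J\le\rho\Delta^2/8,\qquad J\le\Delta^4/(16k\gamma),\qquad \Delta^2\le C(J/\rho+k).
\end{equation}
The second of them shows that
\begin{equation}\label{quartic}
J\ge\log k\ \text{ and }\ \gamma\log k\ge1\quad\Longrightarrow\quad\Delta^4\ge k.
\end{equation}

\paragraph{Loss Function.} The misclustering rate and the minimax risk are
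\[
h(z,z^*)=\min_{\psi}\frac1n\#\{j:\psi(z_j)\ne z_j^*\},\qquad \mathcal R(\Delta)=\inf_{\hat z}\sup_{\mathcal P(\Delta)}\E h(\hat z,z^*),
\]
where $\psi$ runs over the permutations of $[k]$. Initializations are measured by the weighted loss
\[
\ell(z,z^*)=\sum_{j:z_j\ne z_j^*}w_{z_j^*z_j},\qquad w_{ab}=\Delta_{ab}^2+k,
\]
after a permutation of the labels of $z$. We put $w=\Delta^2+k$ and $\zeta=1+k/\Delta^2$.

\subsection{Minimax Lower Bound}

\begin{theorem}\label{thm:lower}
Assume $k\log n=o(n-d)$ and $J/\log k\to\infty$. Then $\mathcal R(\Delta)\ge\exp(-(1+o(1))J)$. If also $\limsup\Psi<1$, then $\liminf\mathcal R(\Delta)>0$.
\end{theorem}

The lower bound of \cite{CZ} reveals $\theta^*$ and $\Sigma^*$ to the estimator, so it cannot see the dimension. To see where the factor $\rho$ comes from, suppose that only the last coordinate carries signal, and that an unknown linear combination of the other coordinates has been added to it. The labels are then visible only in a subspace of dimension $n-d+1$, which retains a fraction $\rho$ of each point's signal. That subspace carries at most about $(n-d)\log(k\Delta)$ units of information, against the $n\log k$ that are needed. This gives the threshold $\Psi=1$.

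Some loss in the exponent persists even for covariance matrices close to the identity. Hence $d=o(n)$ is necessary for the conclusion of \cite[Theorem 2.2]{CZ} also under its own assumption on $\Sigma^*$.

\begin{proposition}\label{prop:kappa}
Fix $\kappa>1$. Assume $\liminf\gamma>0$, $k\log n=o(n)$, $\Delta^2/\log k\to\infty$ and $\Delta^2=o(n)$. For some $c>0$, the minimax risk over the members of $\mathcal P(\Delta)$ with condition number at most $\kappa$ is at least $\exp(-(1-c)\Delta^2/8)$.
\end{proposition}

\subsection{Rate-Optimal Adaptive Procedure}

When $d$ is proportional to $n$, each point has leverage of order one, so estimates that use the point pull it toward its current label. We therefore leave it out.

\medskip\noindent\textbf{Algorithm 1 (leave-one-out adjusted Lloyd's algorithm).} The input is $Y$, $k$ and an initialization $z^{(0)}$. For $t=1,2,\dots$, do the following for all $j\in[n]$ in parallel.
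\begin{enumerate}
\item From the labels $z^{(t-1)}$ and the observations other than $Y_j$, compute the cluster sizes $n_a^{-j}$, the cluster means $\theta_a^{-j}$ and the within-cluster scatter matrix $W^{-j}$.
\item Set $z_j^{(t)}=\argmin_{a\in[k]}R_{ja}$, where
\begin{equation}\label{update}
R_{ja}=\frac{n_a^{-j}}{n_a^{-j}+1}\,(Y_j-\theta_a^{-j})^T(W^{-j})^{-1}(Y_j-\theta_a^{-j}).
\end{equation}
\end{enumerate}

Giving point $j$ the label $a$ makes the scatter determinant equal to $(1+R_{ja})\det W^{-j}$. So \eqref{update} is the best single move for the criterion of Friedman and Rubin \cite{FR}, and it is the affine invariant analogue of Hartigan's rule \cite{Ha}. The benefit of removing self-influence in isotropic mixtures appears in \cite{Nd,Le}.

\begin{theorem}\label{thm:alg}
Assume $k\log n=o(n-d)$ and $J/\log(k/\rho)\to\infty$, and let the parameters lie in $\mathcal P(\Delta)$. Suppose that $z^{(0)}$, which may depend on $Y$, satisfies $\ell(z^{(0)},z^*)\le\tau$ with probability at least $1-\eta$, where $\tau=o(\rho^3n/\zeta^2)$. Fix $K>0$ and a sequence $s_n=o(J)$. With probability at least $1-\eta-n^{-K}-e^{-s_n}$,
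\[
h(z^{(t)},z^*)\le\exp(-(1-o(1))J)\qquad\text{for all }t\ge\log n.
\]
For each such $t$ we also have $\E h(z^{(t)},z^*)\le\exp(-(1-o(1))J)+n^{-K}+\eta$.
\end{theorem}

Under the assumptions of \cite[Theorem 2.2]{CZ} we have $\rho,\zeta\to1$ and $J\sim\snr^2/8$ for $\Delta=\snr$. Theorem \ref{thm:alg} then gives the same conclusion from an initial loss $o(n)$ in place of $o(n/k)$. It gives that conclusion more generally whenever $d=o(n)$, $k\log n=o(n)$ and $\snr^2\gg\log k+kd/n$.

A polynomial-time initialization is standard. Apply a constant-factor approximation algorithm for $k$-means \cite{Ka} to the rows of the best rank-$k$ approximation of $Y$, and assign each $Y_j$ to the nearest of the resulting centers.

\begin{corollary}\label{cor:poly}
Let the parameters lie in $\mathcal P(\Delta)$, and let $\kappa$ be the condition number of $\Sigma^*$. Assume $\limsup d/n<1$, $k\log n=o(n)$ and $\Delta/(\kappa k)\to\infty$. With the initialization just described, with probability at least $1-n^{-K}-e^{-\Delta}$,
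\[
h(z^{(t)},z^*)\le\exp\Big(-(1-o(1))\Big(1-\frac dn\Big)\frac{\Delta^2}8\Big)\qquad\text{for all }t\ge\log n.
\]
\end{corollary}

\section{GMM with an Arbitrary Condition Number}\label{sec:3}

\subsection{Initialization}

It is natural to minimize $\det W(z)$. When $kd/n$ is large, however, small gains from fitting noise in many directions can outweigh a large signal in one direction. We guard against this by admitting only labelings whose scatter cannot be reduced drastically by a simple competitor. The idea of selecting by pairwise tests goes back to Le Cam and Birg\'e.

For positive definite $A,B$, let $\kappa_1\ge\dots\ge\kappa_d$ be the eigenvalues of $B^{-1}A$, and put
\[
\D(A,B)=\sum_{i}\log_+(\rho\kappa_i/30),\qquad s=(n-d-2k)/2.
\]
Call a labeling $z$ with $k$ nonempty clusters \emph{admissible} if
\begin{equation}\label{adm}
\D(W(z),W(z'))\le1+\frac ns\,H(z'|z)\qquad\text{for all }z'\in[k]^n.
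\end{equation}
With $M=\sqrt{J/\log k}$ and $\beta=\Delta^2/(M\log k)$, define
\begin{equation}\label{init}
\hat z=\argmin_{z\text{ admissible}}\ \log\det W(z)+\beta H(z),
\end{equation}
and let $\hat z$ be arbitrary if no labeling is admissible. The penalty discourages splitting a large cluster. It has the form of Symons' penalty \cite{Sy}, with a different weight. Unlike Algorithm 1, this estimator uses $\Delta$ and $\alpha$.

\begin{theorem}\label{thm:init}
Assume $k^2\log n=o(n-d)$, $J/\log k\to\infty$ and $\liminf\Psi>1$. Uniformly over $\mathcal P(\Delta)$, w.o.p.\ $\ell(\hat z,z^*)\le\rho^3n/(\zeta^2\Delta)$.
\end{theorem}

\subsection{The Minimax Rate}

\begin{theorem}\label{thm:main}
Assume $k^2\log n=o(n-d)$ and $J/\log k\to\infty$.
\begin{enumerate}
\item[(a)] If $\liminf\Psi>1$, then for every fixed $K$,
\[
\exp(-(1+o(1))J)\le\mathcal R(\Delta)\le\exp(-(1-o(1))J)+n^{-K}.
\]
The upper bound is attained by $\lceil\log n\rceil$ iterations of Algorithm 1 started at \eqref{init}.
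\item[(b)] If $\limsup\Psi<1$, then $\liminf\mathcal R(\Delta)>0$.
\end{enumerate}
\end{theorem}

In case (a), $\mathcal R(\Delta)=\exp(-(1+o(1))J)$ whenever $J=O(\log n)$, and all labels are recovered with probability tending to one once $J\ge(1+\varepsilon)\log n$. Without the factor $\rho$ and with $\alpha=1$, the equation $J=\log n$ is the isotropic cutoff of \cite{CY}.

By \eqref{quartic}, the condition on $\Psi$ holds automatically when $\limsup d/n<1/5$. For fixed $k$ it holds whenever $\limsup d/n<1$, and the exponent is then $(1-d/n)\Delta^2/8$. For $k=2$ this removes the logarithm from the condition of \cite{DDW} and shows what happens beyond it. As $d/n\to1$, consistency for two clusters sets in at $\Delta=2^{(1+o(1))d/(n-d)}$.

\section{Proofs in Section \ref{sec:2}}\label{sec:4}

\subsection{Proofs for the Lower Bound}

\paragraph{Reduction to Invariant Procedures.} Let $y_1,\dots,y_d$ be the columns of $Y$. Let $P_i$ project onto the orthogonal complement of $y_1,\dots,y_i$, and put $r_i=P_{i-1}y_i$. Upper triangular matrices $A$ with unit diagonal act by $Y\mapsto YA$. This action preserves $z^*$ and $\mathcal P(\Delta)$, and $(r_1,\dots,r_d)$ is a maximal invariant. The group is solvable, the model is dominated, and the set of decisions is finite. By the Hunt--Stein theorem \cite{BM}, any procedure can therefore be replaced by a randomized function of $(r_1,\dots,r_d)$ without increasing its maximal risk. We bound the Bayes risk of such procedures under priors with $\Sigma^*=I$.

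\begin{proof}[Proof of Theorem \ref{thm:lower}]
We start with the second claim, so let $\Psi\le1-\varepsilon$. Then $(\gamma/\rho)\log k\ge\log\Delta\to\infty$. If $\gamma\le1/2$, then \eqref{quartic} gives $\Delta^4\ge k$, and so $\gamma/\rho\ge1/4$. In either case $\gamma\ge1/5$.

Take $\theta_a^*=a\Delta e_d$ and independent uniform labels. These satisfy the size constraint with probability $1-o(1)$. The first $d-1$ columns are pure noise. Given them, $r_d$ has covariance $(1+\Delta^2(k^2-1)/12)P_{d-1}$. Its mutual information with $z^*$ is thus at most
\[
(n-d+1)\log(k\Delta)\le(1+o(1))(1-\varepsilon\gamma)\,n\log k.
\]
If $x$ is the Bayes risk, Fano's inequality bounds the conditional entropy of $z^*$ by $\log k!+\log(n+1)+nx\log(ek/x)$. Therefore $x\log(ek/x)\ge(\varepsilon/5-o(1))\log k$, and $x$ is bounded away from zero.

For the first claim we reduce to testing one label, as in \cite{LZ,CZ}. Choose $T\subset[n]$ with $|T|=\lceil n/(kJ)\rceil$. Fix the labels outside $T$ so that every cluster has at least $\alpha n/k$ fixed points. If $k\ge3$, give clusters 1 and 2 exactly $\lceil\alpha n/k\rceil$ fixed points each. On $T$, draw the labels independently and uniformly from $\{1,2\}$. Within this family, $nh$ is the Hamming distance, and projecting an estimator onto the family at most doubles its loss.

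Fix $j\in T$ and all the other labels. Let $\p_+$ and $\p_-$ be the laws of the data for $z_j^*=1$ and $z_j^*=2$, with the centers integrated against their prior. Since $|T|/n\ge e^{-o(J)}$, it suffices to prove, uniformly in these choices, that
\begin{equation}\label{affinity}
\int d\p_+\wedge d\p_-\ge e^{-(1+o(1))J}.
\end{equation}
By passing to subsequences we need only consider three cases.

\emph{Case 1: $k\gamma=o(\Delta^2)$.} Take $\theta_a^*=a\Delta e_d$. Given the first $d-1$ columns, the two laws of $r_d$ are standard Gaussians on the range of $P_{d-1}$, with means at distance $\Delta\sqrt{(P_{d-1})_{jj}}$. The Beta variable $(P_{d-1})_{jj}$ equals $(1+o_\p(1))\rho$. Since $J\sim\rho\Delta^2/8$, the Gaussian tail gives \eqref{affinity}.

\emph{Case 2: $\Delta^2=O(k\gamma)$ and $\rho\to0$.} Here $\Psi\to0$, and the second claim applies.

\emph{Case 3: $\Delta^2=O(k\gamma)$ and $\liminf\rho>0$.} Now $k,d\to\infty$. The signal must be spread over the coordinates, and unevenly, as in the triangular priors of Giri and Kiefer \cite{GK}. Fix $\varepsilon\in(0,1)$ and put $\bar\Delta^2=(1+\varepsilon)\Delta^2$, $\sigma^2=2k/(\alpha n)$ and $d'=d-1$. Define
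\[
x=\frac{(n-d')\bar\Delta^2}{\bar\Delta^2+d'\sigma^2},\qquad S_i=\frac{\sigma^2(n-x)(n-i)}{n-i-x},\qquad v_i=S_i-S_{i-1}=\frac{xS_{i-1}}{(n-i-x)(n-i+1)}.
\]
Then $S_0=n\sigma^2$ and $\sum_{i\le d'}v_i=\bar\Delta^2$. Moreover $n-d'-x\asymp n$, $S_i\asymp n\sigma^2$ and $v_i\asymp\Delta^2/d=O(\sigma^2)$.

Draw independent $\vartheta_i\sim\N(0,v_i)$ for $i\le d'$. Set $\theta_1^*=-\theta_2^*=(\vartheta/2,0)$, and $\theta_a^*=a\Delta e_d$ for $a\ge3$. The event $\|\vartheta\|<\Delta$ has probability at most $e^{-cd}$, with $c$ depending on $\varepsilon$. This is negligible because $J=O(kd/n)=o(d)$. The conditional law of $r_d$ does not depend on $z_j^*$, so we discard $r_d$.

Let $u\in\R^n$ equal $1/2$ on cluster 1, $-1/2$ on cluster 2 and $0$ elsewhere, except that $u_j=0$. Then $\|u\|^{-2}\sim\sigma^2$. Under $\p_\pm$, the column $y_i$ is $\vartheta_i(u\pm e_j/2)$ plus standard noise. Let $\p_0$ be the law with $u$ in place of $u\pm e_j/2$. Under $\p_0$, with probability tending to one and uniformly in $i\le d'$,
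\begin{equation}\label{path}
p_i:=\|P_iu\|^2\sim\frac{n-i}{S_i},\qquad c_i:=(P_i)_{jj}\sim\frac{n-i}n,\qquad b_i:=e_j^TP_iu=o(\sqrt{p_i}).
\end{equation}
Indeed, \eqref{schur} and \eqref{wishart} give $1/p_i=\|u\|^{-2}+\sum_{l\le i}\hat\vartheta_l^2/\chi^2_{n-i}$. Here the $\hat\vartheta_l=u^Ty_l/\|u\|^2$ are independent $\N(0,v_l+\|u\|^{-2})$ variables. Their squares sum to $S_i-(n-i)\sigma^2+o(n\sigma^2)$, which gives the first estimate. The other two follow from concentration on the sphere, since $e_j\perp u$ and the law of $P_i$ is invariant under rotations that fix $u$. Note that $p_i\asymp\sigma^{-2}\to\infty$.

Given the past, $r_i$ is a centered Gaussian vector on the range of $P_{i-1}$ with covariance $I+v_iaa^T$. Here $a=P_{i-1}u$ under $\p_0$, and $a=P_{i-1}(u\pm e_j/2)$ under $\p_\pm$. Write $p,c,b$ for $p_{i-1},c_{i-1},b_{i-1}$, and put $B=v_i(p\pm b+c/4)$ and $y=(1+v_ip)/(1+B)$. The conditional Kullback--Leibler divergence of $\p_0$ from $\p_\pm$ is
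\[
K_i=\frac{v_i^2(pc-b^2)}{8(1+B)}+\frac{y-1-\log y}2.
\]
Under \eqref{path} we have $B\sim v_ip\sim x/(n-i-x)=O(1)$ and $(y-1)^2=o(v_i^2p)$. Hence $K_i\sim v_ix/(8n)$, and
\[
\sum_iK_i\sim\frac{\bar\Delta^2x}{8n}\le(1+o(1))(1+\varepsilon)^2J.
\]
The conditional variance of the $i$th log-likelihood increment is $\frac12\sum_l(\lambda_l-1)^2$, where the $\lambda_l$ are the relative eigenvalues of the two covariances. Since $K_i=\frac12\sum_l(\lambda_l-1-\log\lambda_l)=o(1)$, this variance is at most $CK_i$. Stop the sum when \eqref{path} first fails, and apply Chebyshev's inequality. With $\p_0$-probability tending to one, both $\log(d\p_0/d\p_\pm)$ are at most $(1+2\varepsilon)^2J$. Thus $\int d\p_+\wedge d\p_-\ge(1-o(1))e^{-(1+2\varepsilon)^2J}$. Letting $\varepsilon\to0$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:kappa}]
Use the same reduction to testing, with $\Delta^2$ in place of $J$ and without invariance. Let the first $d-1$ columns form a standard Gaussian matrix $X$. Let $y_d=Xb+\Delta z^*+g$, where $g\sim\N(0,I_n)$ and $b\sim\N(0,t^2I/(d-1))$. Outside an event of probability $e^{-cd}$ we have $\|b\|\le2t$. The condition number is then at most $(1+2t)^2/(1-2t)^2$, which is at most $\kappa$ for a small constant $t$.

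Given $X$, the vector $y_d$ has covariance $I+A$ with $A=t^2XX^T/(d-1)$. The squared distance between the two hypotheses is $\Delta^2((I+A)^{-1})_{jj}\le\Delta^2(1-A_{jj}/(1+\|A\|))$. With probability tending to one, $A_{jj}\ge t^2/2$ and $\|A\|=O(1)$. The Gaussian tail gives the claim.
\end{proof}

\subsection{Proofs for the Upper Bound}

Algorithm 1 is invariant under invertible linear maps, so we assume $\Sigma^*=I$. We follow the scheme of \cite{GZ,CZ}, in which the loss after one step is bounded by an ideal error plus a fraction of the previous loss. Let $z^+$ denote the update of $z$. Put $\varepsilon_n=\tau\zeta^2/(\rho^3n)\to0$. By enlarging $\tau$ we may assume $\varepsilon_n\ge1/J$. Put $\delta=\varepsilon_n^{1/4}$.

\paragraph{Error Decomposition for the One-step Analysis.} As in \cite{DDW}, we work with the projection $P$ onto the orthogonal complement of the columns of $Y$, which does not depend on the labels. Write $P^\circ$ for $P$ with its diagonal set to zero, and define
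\[
\Gamma=Z^{*T}PZ^*,\qquad P'=PZ^*\Gamma^{-1}Z^{*T}P,\qquad P^{(j)}=P-Pe_je_j^TP/P_{jj},
\]
\[
\Gamma_j(z)=Z^TP^{(j)}Z,\qquad s_j(z)=Z^TP^\circ e_j/P_{jj},\qquad \nu_b(z)=n_b^{-j}/(n_b^{-j}+1).
\]
The last three do not depend on $z_j$. If $z_j=b$, then $Z^TPZ=\Gamma_j+P_{jj}(e_b+s_j)(e_b+s_j)^T$. By \eqref{schur}, $1+R_{jb}$ is therefore proportional, as a function of $b$, to
\[
F_b(z)=\nu_b(z)\big[1+P_{jj}(e_b+s_j(z))^T\Gamma_j(z)^{-1}(e_b+s_j(z))\big].
\]
So $z_j^+$ minimizes $F_b(z)$.

Let $R^*_{jb}$ be \eqref{update} computed from the true labels. For $b\ne a=z_j^*$, call the pair $(j,b)$ \emph{bad} if
\[
R^*_{jb}-R^*_{ja}<\delta\Delta_{ab}^2/(\rho n)\qquad\text{or}\qquad P'_{jj}>C_1w_{ab}/n,
\]
with $C_1$ from Lemma \ref{lem:proj}. The ideal error is $\xi=\sum_{(j,b)\text{ bad}}w_{z_j^*b}$. Let $\mathcal G$ be the intersection of the events in Lemmas \ref{lem:proj} and \ref{lem:margin}, over all $j$ and $b$. It holds w.o.p. Since $w_{ab}\le w\Delta_{ab}^2/\Delta^2$, those lemmas give
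\begin{equation}\label{ideal}
\E\,\xi1_{\mathcal G}\le2\sum_{j}\sum_{b\ne z_j^*}w_{z_j^*b}\,e^{-(1-o(1))J\Delta_{z_j^*b}^2/\Delta^2}\le nw\,e^{-(1-o(1))J}.
\end{equation}

\begin{lemma}\label{lem:step}
On $\mathcal G$, every $z$ with $\ell(z,z^*)\le\tau$ satisfies $\ell(z^+,z^*)\le\xi+\ell(z,z^*)/4$.
\end{lemma}

\begin{proof}
Write $\ell=\ell(z,z^*)$, $S=\{j:z_j\ne z_j^*\}$ and $E=(Z-Z^*)\Gamma^{-1/2}$. If $S$ is empty, every error of $z^+$ comes from a bad pair. So assume $S\ne\emptyset$. Let $\delta_1=c_1\delta\rho/\zeta$, where $c_1$ is a small constant. By \eqref{G3},
\[
\|E\|_F^2\le C\ell/(\rho n)=o(\delta_1^2).
\]
By \eqref{G1}, $\Gamma_j(z^*)\succeq(1-P'_{jj}/P_{jj})\Gamma\succeq\Gamma/2$. For all $v$ we have $\|P^{(j)}(Z-Z^*)v\|\le\|E\|\,\|\Gamma^{1/2}v\|$. Hence $\Gamma_j(z)$ lies between $(1\pm o(\delta_1))\Gamma_j(z^*)$ in the positive semidefinite order. Since $|S|\le\ell/k=o(n/k)$, we also have $|\nu_b(z)-\nu_b(z^*)|\le C|S|k^2/n^2=o(\delta_1)k/n$.

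Let $S'$ be the set of $j$ such that $b=z_j^+$ differs from $a=z_j^*$ and $(j,b)$ is not bad. Fix $j\in S'$, and put $\omega=w_{ab}/(\rho n)\ge k/n$. Since $R^*_{ja}\le C/\rho$ and $F_a(z^*)\ge1/2$,
\begin{equation}\label{gap}
F_b(z^*)-F_a(z^*)=F_a(z^*)\frac{R^*_{jb}-R^*_{ja}}{1+R^*_{ja}}\ge\frac{c\delta\Delta_{ab}^2}n\ge\frac{c\delta\rho}{\zeta}\,\omega.
\end{equation}
For $i\in\{a,b\}$, define
\[
x_i=\sqrt{P_{jj}}\,\Gamma_j(z^*)^{-1/2}(e_i+s_j(z^*)),\qquad y=\sqrt{P_{jj}}\,\Gamma_j(z^*)^{-1/2}(s_j(z)-s_j(z^*)).
\]
Then $F_i(z^*)=\nu_i(z^*)(1+\|x_i\|^2)$ and $F_i(z)=\nu_i(z)[1+(1+o(\delta_1))\|x_i+y\|^2]$. The Sherman--Morrison formula gives $\|x_a\|^2=P'_{jj}/(P_{jj}-P'_{jj})\le C\omega$, and \eqref{G3} gives $\|x_b-x_a\|^2\le C\omega$.

If $\|y\|^2\le\delta_1^2\omega$, it follows that $|F_i(z)-F_i(z^*)|\le C\delta_1\omega$ for both $i$. For small $c_1$, \eqref{gap} then gives $F_b(z)>F_a(z)$, contradicting $z_j^+=b$. Thus $\|y\|^2>\delta_1^2\omega$. On the other hand $\|y\|^2\le(4/\rho)\|e_j^TP^\circ E\|^2$. We conclude that
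\begin{equation}\label{row}
w_{z_j^*z_j^+}\le4n\,\delta_1^{-2}\|e_j^TP^\circ E\|^2\qquad\text{for all }j\in S'.
\end{equation}

Let $m_0=\lfloor\tau/w\rfloor\ge|S|$, and take any $S''\subset S'$ with $|S''|\le m_0+1$. The set $T=S\cup S''$ has size at most $3\tau/w=3\varepsilon_n\rho^3n/(\zeta^2w)$. Both $\zeta$ and $1/\rho$ are at most $w$, so \eqref{G2} gives
\[
\|P^\circ_{TT}\|^2\le4\|P_{TT}-\rho I\|^2\le C\varepsilon_n\log(e/\varepsilon_n)\,\rho^3/\zeta^2.
\]
The rows of $E$ vanish outside $S$. Summing \eqref{row} therefore yields
\[
\sum_{j\in S''}w_{z_j^*z_j^+}\le4n\delta_1^{-2}\|P^\circ_{TT}\|^2\|E\|_F^2\le C\delta^{-2}\varepsilon_n\log(e/\varepsilon_n)\,\ell\le\ell/4.
\]
In particular $|S''|\le\tau/(4w)<m_0+1$. Hence $|S'|\le m_0$, and we may take $S''=S'$. All other errors of $z^+$ are counted in $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
By \eqref{Jfacts} and our assumptions, $\log(w\zeta^2J/\rho^3)=o(J)$. So \eqref{ideal} and Markov's inequality give $\p(\mathcal G\cap\{\xi>\tau/2\})\le e^{-(1-o(1))J}$.

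Suppose that $\mathcal G$ holds, $\xi\le\tau/2$ and $\ell(z^{(0)},z^*)\le\tau$. By Lemma \ref{lem:step} and induction, $\ell(z^{(t)},z^*)\le\min(\tau,\,4\xi/3+4^{-t}\tau)$ for all $t$. For $t\ge\log n$ we have $4^{-t}\tau\le1$. Every error contributes at least $w\ge2$ to the loss, so $nh(z^{(t)},z^*)\le3\xi/w$. Both conclusions now follow from \eqref{ideal}, the first by Markov's inequality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:poly}]
Here $\zeta\to1$ and $J\sim\rho\Delta^2/8$, so it suffices to show that $\ell(z^{(0)},z^*)=o(n)$. Scale the data so that $I\preceq\Sigma^*\preceq\kappa I$. Then $D_{ab}:=\|\theta_a^*-\theta_b^*\|\ge\Delta_{ab}$ and $w_{ab}\le2D_{ab}^2$.

W.o.p.\ $\|Y-\E Y\|^2\le9\kappa n$. The rank-$k$ approximation of $Y$, and hence the matrix of fitted $k$-means centers, is then within squared Frobenius distance $C\kappa kn$ of $\E Y$. Every cluster has at least $\alpha n/k$ points, and $\kappa k^2=o(\Delta^2)$. So after relabeling, the fitted centers satisfy $\sum_a\|\hat\theta_a-\theta_a^*\|^2\le C\kappa k^2$.

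If a point $j$ of cluster $a$ is assigned to $b\ne a$, then $\langle\epsilon_j,\hat\theta_b-\hat\theta_a\rangle\ge D_{ab}^2/4$. Hence either $\langle\epsilon_j,\theta_b^*-\theta_a^*\rangle\ge D_{ab}^2/8$, or $|\langle\epsilon_j,\hat\theta_i-\theta_i^*\rangle|\ge D_{ab}^2/16$ for some $i$. Errors of the second kind contribute at most
\[
C\Delta^{-2}\|Y-\E Y\|^2\sum_i\|\hat\theta_i-\theta_i^*\|^2\le Cn\kappa^2k^2/\Delta^2=o(n)
\]
to the loss. Errors of the first kind contribute at most $2nk\Delta^2e^{-\Delta^2/(128\kappa)}\le ne^{-3\Delta}$ in expectation. Apply Markov's inequality, and then Theorem \ref{thm:alg} with $s_n=2\Delta$.
\end{proof}

\section{Proofs in Section \ref{sec:3}}\label{sec:5}

The estimator \eqref{init} is also invariant, so we take $\Sigma^*=I$ and write $Y=\mu+G$ with $\mu=\E Y$. By passing to subsequences, we may assume that either $\rho\to0$ or $\rho\ge\rho_0>0$. In the second case, constants may depend on $\rho_0$. In the first case $\Delta\ge k^{\gamma/\rho}$, so $k$ and $1/\rho$ are $\Delta^{o(1)}$ and $M=\Delta^{1-o(1)}$. Together with \eqref{Jfacts}, this shows that in both cases
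\begin{equation}\label{Mfacts}
\frac{\rho^8M\log k}{\log(k\Delta/\rho)}\to\infty,\qquad \beta\ge M,\qquad \beta\log k=\frac{\Delta^2}M,\qquad \frac{\gamma k}\beta\le\frac{\Delta^2}M.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:init}]
We first attach some nonrandom quantities to each labeling $z$ with $k$ nonempty clusters. Let $\bar\theta_b$ be the average of $\theta^*_{z_j^*}$ over $\{j:z_j=b\}$. Let $n\lambda_1\ge n\lambda_2\ge\cdots$ be the eigenvalues of
\[
\Omega=\mu^T(I-P_{V_z})\mu=\sum_j(\theta^*_{z_j^*}-\bar\theta_{z_j})(\theta^*_{z_j^*}-\bar\theta_{z_j})^T,
\]
and put $L=\tr\Omega$. Let $\pi(b)$ be the index of the true center nearest to $\bar\theta_b$. Put $m=\#\{j:z_j^*\ne\pi(z_j)\}$ and $y=\log(enk/m)$. If $m<\alpha n/k$, then $\pi$ is onto and hence a bijection. In particular $m=0$ only for the true partition, and we assume $m\ge1$ below. We have
\begin{equation}\label{geom}
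m\Delta^2\le\sum_j\Delta^2_{z_j^*\pi(z_j)}\le4L,\qquad H(z^*|z)\le\frac{my}n,\qquad \|P_U-P_{V_z}\|_F^2\le\frac{4mk}{\alpha n}.
\end{equation}
The first bound is the triangle inequality and the second is Fano's inequality. For the third, write the left side as $2\tr(P_U(I-P_{V_z}))$, and approximate the indicator of $\{z_j^*=a\}$ by that of $\{\pi(z_j)=a\}$.

Let $\lambda_0=C_0/\rho$, where $C_0\ge2400e^2$ is a constant to be chosen. Let $r\le k$ be the number of $\lambda_i\ge\lambda_0$, and let the columns of $\Pi\in\R^{d\times r}$ be the corresponding orthonormal eigenvectors. Let $V'\subset U+V_z$ be the span of $V_z$ and the columns of $\mu\Pi$. It has dimension $k+r$, and $\mu^T(I-P_{V'})\mu$ has the eigenvalues $n\lambda_i$ for $i>r$. Put $L'=n\sum_{i>r}\lambda_i$ and $\varphi=\|P_U-P_{V'}\|_F^2\le3k$.

\paragraph{A Basic Inequality.} For each $m\ge1$, the sum of $e^{-nH(z|z^*)}$ over the partitions with that value of $m$ is at most $e^{Cmy}$. If $m<\alpha n/k$, this is because there are at most $e^{my}$ such partitions. Otherwise $m\ge k\log n$. The contingency table of $(z,z^*)$ then takes at most $k^k(n+1)^kk^{2m}\le e^{Cmy}$ values, and each value arises from at most $e^{nH(z|z^*)}$ labelings \cite[Chapter 11]{CT}.

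Since $my\ge\log n$, we can apply Lemma \ref{lem:det} to all the subspaces $V'$ simultaneously, with $u=nH(z|z^*)+Cmy$. W.o.p., for all $z$,
\begin{equation}\label{flow}
f(W(V'))-f(W(U))\ge\frac{\rho L'}{8\lambda_0n}-\frac{C\lambda_0u}{\rho^7n}-\frac{C\sqrt{d\varphi u}}{\rho^3n}-r\log(2/\rho).
\end{equation}
Here $f$ is the regularized log-determinant defined before that lemma, with cutoff $x_0$. We also work on the event of Lemma \ref{lem:null}, and on the events $\|G\|\le3\sqrt n$ and $\lambda_{\min}(W(U))\ge q^2/(e^4n)=30ex_0/\rho$. The last of these holds w.o.p.\ by \eqref{smin}.

Since $W(z')\succeq W(U+V_{z'})$, Lemma \ref{lem:null} shows that $z^*$ is admissible. Next, $W(V')\succeq W(U+V_z)$. The $i$th smallest eigenvalue of $W(U+V_z)$ is at least $\lambda_{\min}(W(U))/\kappa_i$, where the $\kappa_i$ are the eigenvalues in $\D(W(U),W(U+V_z))$. So the same lemma gives
\[
f(W(V'))-\log\det W(V')\le\sum_i\log_+\frac{\rho\kappa_i}{30e}\le\big(\D(W(U),W(U+V_z))-1\big)_+\le\frac3\rho H(z|z^*).
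\]
From now on let $z=\hat z$. We have $W(V')\preceq W(z)$ and $f\ge\log\det$. Comparing $z$ with $z^*$ in \eqref{init}, we get
\[
f(W(V'))-f(W(U))\le\beta H(z^*|z)-\beta H(z|z^*)+\frac3\rho H(z|z^*).
\]
Combine this with \eqref{flow}, and bound the square root term there by $\beta u/(2n)+C\gamma\varphi/(\rho^6\beta)$. Since $\beta\rho^8\to\infty$, the term $-\beta H(z|z^*)$ absorbs all the other multiples of $H(z|z^*)$. With \eqref{geom} we obtain
\begin{equation}\label{basic}
\frac{L'}n\le C\rho^{-8}\Big(\frac{\beta my}n+\frac{\gamma\varphi}\beta+r\Big),
\end{equation}
where $C$ depends on $C_0$.

\paragraph{There Are No Large Eigenvalues.} We show that $r=0$. Suppose that $r\ge1$. Since $\|G\|\le3\sqrt n$ and $\lambda_r\ge36$, we have $\Pi^TW(z)\Pi\succeq\Pi^T\Omega\Pi/4$. Let $z'$ be any labeling with $\tr(\Pi^TW(z')\Pi)\le20nr$; one example is $z^*$. By interlacing, $\D(A,B)\ge\log\det(\Pi^TA\Pi)-\log\det(\Pi^TB\Pi)-r\log(30/\rho)$. So the inequality of arithmetic and geometric means and the admissibility of $z$ give
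\begin{equation}\label{large}
\sum_{i\le r}\log\frac{\rho\lambda_i}{2400}\le1+\frac nsH(z'|z).
\end{equation}
Each summand is at least 2. Also $n/s\sim2/\rho$ and $H(z'|z)\le\log k$.

\emph{Case 1: $\rho\to0$.} Since $\liminf\Psi>1$, \eqref{large} gives $\lambda_1\le\Delta^{2-c}$. By \eqref{geom}, $m/n\le4k\lambda_1/\Delta^2\le\Delta^{-c/2}$, and so $H(z^*|z)=o(\rho)$. For $z'=z^*$ the right side of \eqref{large} is then $1+o(1)$, a contradiction.

\emph{Case 2: $\rho\ge\rho_0$.} Now \eqref{large} gives $r\le C\log k=o(\Delta^2)$. By \eqref{basic} and \eqref{Mfacts}, $L'/n=o(\Delta^2)$. Call an index $j$ \emph{regular} if $\|(I-\Pi\Pi^T)(\theta^*_{z_j^*}-\bar\theta_{z_j})\|\le\Delta/4$. The fraction $x$ of irregular indices is at most $16L'/(n\Delta^2)=o(1)$.

Put $t_a=\Pi^T\theta_a^*\in\R^r$. Let $z'_j$ record the lattice point $\lfloor t_{z_j^*}\rfloor\in\mathbb Z^r$, which takes at most $k$ values. Using these lattice points as centers shows that $\tr(\Pi^TW(z')\Pi)\le2nr+18nr$. Put $\Lambda=\frac12\sum_{i\le r}\log\lambda_i$. Multiply \eqref{large} by $s/n=\rho/2-k/n$, and use $k\log k=o(n)$. This gives
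\begin{equation}\label{Hlow}
\rho\Lambda\le H(z'|z)+C_2r,
\end{equation}
where $C_2$ is an absolute constant.

We now bound $H(z'|z)$ from above. Put $b_i=\min(\sqrt{\lambda_i},\Delta/(4\sqrt r))$, which is at least $\sqrt{\lambda_0}$ for large $n$. Let $j$ be uniform on $[n]$, and let $I$ indicate whether $j$ is regular. If $j$ is regular, draw $X$ uniformly from the box $t_{z_j^*}+\prod_i[0,b_i]$. Otherwise draw $X$ uniformly from the cube $\lfloor t_{z_j^*}\rfloor+[0,1]^r$.

Two regular indices with the same $z_j$ and different true labels have their points $t_a$ at least $\Delta/2$ apart, so their boxes are disjoint. Writing $\ent$ for differential entropy, we get
\[
\ent(X\mid z_j,I)\ge H(z'_j\mid z_j,I)+(1-x)\sum_i\log b_i.
\]
The $i$th coordinate of $X-\Pi^T\bar\theta_{z_j}$ has second moment at most $4\lambda_i$. Since the Gaussian law maximizes entropy, $\ent(X\mid z_j,I)\le\Lambda+\frac r2\log(8\pi e)$. Conditioning on $I$ costs at most $\log2$. Hence, with an absolute constant $C_3$,
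\[
H(z'|z)\le\Lambda+C_3r-(1-x)\sum_i\log b_i.
\]
Put $C_4=C_2+C_3$. Combining this with \eqref{Hlow} and $H(z'|z)\le\log k$ gives
\begin{equation}\label{final}
(1-x)\sum_{i\le r}\log b_i\le\gamma\Lambda+C_4r\le\frac\gamma\rho\log k+\frac{C_4r}\rho.
\end{equation}

Choose $C_0$ so that $\log C_0\ge8C_4/\rho_0$. If $b_i=\sqrt{\lambda_i}$ for all $i$, then \eqref{final} gives $(\rho-x)\Lambda\le C_4r$. This contradicts $\Lambda\ge\frac r2\log C_0$. Otherwise $b_1=\Delta/(4\sqrt r)$, and each of the other terms $(1-x)\log b_i$ exceeds $C_4/\rho$. Then \eqref{final} gives
\[
(1-x)\log(\Delta/\sqrt r)\le\frac\gamma\rho\log k+O(1).
\]
The left side tends to infinity, so $\gamma\log k\ge1$. By \eqref{quartic}, $\Delta^4\ge k$, and hence $\log r=o(\log\Delta)$. The last display now says that $\Psi\le1+o(1)$, a contradiction.

\paragraph{Conclusion.} Since $r=0$, we have $V'=V_z$ and $L'=L$. By \eqref{geom}, \eqref{basic} and \eqref{Mfacts}, and because $y\ge\log k$,
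\[
\frac{m\Delta^2}4\le L\le C\rho^{-8}m\Big(\beta y+\frac{\gamma k}\beta\Big)\le\frac{Cm\Delta^2y}{\rho^8M\log k}.
\]
Thus $y\ge c\rho^8M\log k$, and so $y/\log(k\Delta/\rho)\to\infty$. It follows that $m=enke^{-y}<\alpha n/k$, so $\pi$ is a bijection. After relabeling by $\pi$,
\[
\ell(z,z^*)\le4L+km\le4\zeta L\le C\zeta\Delta^2nk\,ye^{-y}\le\rho^3n/(\zeta^2\Delta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lower bounds are Theorem \ref{thm:lower}. In case (a), \eqref{Mfacts} implies $J/\log(k/\rho)\to\infty$. Apply Theorem \ref{thm:alg} with $\tau=\rho^3n/(\zeta^2\Delta)$ and the initialization of Theorem \ref{thm:init}.
\end{proof}

\section{Technical Lemmas}\label{sec:6}

Throughout this section $\Sigma^*=I$, $Y=\mu+G$ and $k\log n=o(n-d)$, so that $q\sim\rho n$. We freely use chi-square tail bounds, concentration on the sphere, and the bound $\|G\|\le3\sqrt n$ w.o.p.\ \cite{Ve}. We also need the following standard facts.

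Let $[A,Y]$ have full column rank, and let $P$ project onto the orthogonal complement of the columns of $Y$. Put $B=(A^TA)^{-1}A^TY$, $X=Y-AB$ and $W=X^TX$. Taking Schur complements gives
\begin{equation}\label{schur}
\begin{gathered}
\det W=\frac{\det(Y^TY)\det(A^TPA)}{\det(A^TA)},\qquad (A^TPA)^{-1}=(A^TA)^{-1}+BW^{-1}B^T,\\
PA(A^TPA)^{-1}=A(A^TA)^{-1}-XW^{-1}B^T.
\end{gathered}
\end{equation}
Let $W$ be a standard $d\times d$ Wishart matrix with $N\ge d$ degrees of freedom, and let $x$ be a fixed vector. By \cite[Theorem 3.2.10]{Mu},
\begin{equation}\label{wishart}
W^{-1}x\stackrel d=\frac{x-\|x\|g/\chi_{N-d+2}}{\chi^2_{N-d+1}},
\end{equation}
where $g$ is a standard Gaussian vector in $x^\perp$ and the three variables are independent. Finally, the bound of Chen and Dongarra (see \cite[Proposition A.3]{HMT}, or the chi-square bound if $d=1$) gives
\begin{equation}\label{smin}
\p\big(\lambda_{\min}(W(U))\le x\big)\le(e^2nx/q^2)^{q/2}\qquad\text{for all }x>0.
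\end{equation}

\begin{lemma}\label{lem:proj}
Let $P,P',\Gamma$ be as in Section \ref{sec:4}. There is a constant $C_1$ such that $\p(P'_{jj}>C_1(k+t)/n)\le e^{-t}$ for all $t>0$. W.o.p., for all $j$, all $a\ne b$, and all $T\subset[n]$ of size $m\ge1$,
\begin{gather}
\rho/2\le P_{jj}\le2\rho,\qquad P'_{jj}\le P_{jj}/2,\label{G1}\\
\|P_{TT}-\rho I\|\le C\Big(\sqrt{\tfrac mn\log\tfrac{en}m}+\tfrac{mk}n\Big),\label{G2}\\
(e_a-e_b)^T\Gamma^{-1}(e_a-e_b)\le Cw_{ab}/(\rho n).\label{G3}
\end{gather}
\end{lemma}

\begin{proof}
The matrix $P''=P-P'$ projects onto the orthogonal complement in $U^\perp$ of the columns of $(I-P_U)G$. This is a uniformly distributed $q$-dimensional subspace of $U^\perp$. By the last identity in \eqref{schur}, the range of $P'$ lies in $U\oplus\mathcal L$, where $\mathcal L\subset U^\perp$ has dimension at most $k$ and a rotation invariant law.

A unit vector $v$ with $m$ nonzero entries has $\|P_Uv\|^2\le mk/(\alpha n)$. By concentration on the sphere, each of the bounds
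\[
v^TP'v\le\frac{mk}{\alpha n}+\frac{C(k+t)}n,\qquad |v^TP''v-\rho|\le C\sqrt{\frac{1+t}n}+\frac{Cmk}n
\]
holds with probability at least $1-e^{-t}$. Taking $v=e_j$ in the first bound proves the first claim. A union bound over the sets $T$ and over $1/4$-nets of size $9^m$ proves \eqref{G2}.

Next, $P''_{jj}$ is $1-O(k/n)$ times a Beta$(q/2,d/2)$ variable, so $P''_{jj}\sim\rho$ w.o.p. Also $P'_{jj}\le C(k+\log n)/n=o(\rho)$ w.o.p. This proves \eqref{G1}.

By \eqref{schur} and \eqref{wishart}, the left side of \eqref{G3} is at most $2k/(\alpha n)+\|\hat\theta_a-\hat\theta_b\|^2/\chi^2_{q+1}$, where $\hat\theta_a$ is the sample mean of true cluster $a$. W.o.p.\ the numerator is at most $2\Delta_{ab}^2+Ck(d+\log n)/n\le Cw_{ab}$, and the denominator is at least $\rho n/2$.
\end{proof}

\begin{lemma}\label{lem:margin}
Let $\delta=o(1)$, $J\to\infty$ and $b\ne a=z_j^*$. There is an event $\mathcal G_{jb}$, holding w.o.p., on which $R^*_{ja}\le C/\rho$, and such that, uniformly in $j$ and $b$,
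\[
\p\big(\mathcal G_{jb}\cap\{R^*_{jb}-R^*_{ja}<\delta\Delta_{ab}^2/(\rho n)\}\big)\le\exp\big(-(1-o(1))J\Delta_{ab}^2/\Delta^2\big).
\]
\end{lemma}

\begin{proof}
Write $\nu_i=\nu_i(z^*)$ and $u_i=\sqrt{\nu_i}(Y_j-\theta_i^{-j})$ for $i\in\{a,b\}$. Both vectors have covariance $I$, and their cross-covariance is $\sqrt{\nu_a\nu_b}\,I$. Hence $x=u_b-u_a$ and $y=u_b+u_a$ are independent. Both have mean $\vartheta=\sqrt{\nu_b}(\theta_a^*-\theta_b^*)$, with $\|\vartheta\|\sim\Delta_{ab}$. The covariance of $y$ is at most $4I$. We can write $x=\vartheta+\sigma g'$, where $g'$ is standard Gaussian and $\sigma^2=2(1-\sqrt{\nu_a\nu_b})\le2k/(\alpha n)$.

The matrix $W^{-j}$ is Wishart with $n-1-k$ degrees of freedom and is independent of $(x,y)$. So $R^*_{ja}$ has the law of $\chi^2_d/\chi^2_q$, which is at most $C/\rho$ w.o.p. By \eqref{wishart},
\[
R^*_{jb}-R^*_{ja}=y^T(W^{-j})^{-1}x=y^Tv/\chi_q^2,\qquad v=x-\|x\|g/\chi_{q+1},
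\]
with $(v,\chi^2_q)$ independent of $y$. Since $\sigma^2\log n=o(1)$, w.o.p.
\[
\chi_q^2\sim\rho n,\quad x^T\vartheta\sim\Delta_{ab}^2,\quad \|x\|^2\le(1+o(1))(\Delta_{ab}^2+\sigma^2d),\quad 1+\frac{\|g\|^2}{\chi^2_{q+1}}\le\frac{1+o(1)}\rho.
\]
Given $x$, the variable $\|x\|g^T\vartheta$ is centered Gaussian with variance $\|x\|^2\|\vartheta\|^2-(x^T\vartheta)^2\le\sigma^2\|g'\|^2\|\vartheta\|^2$. So w.o.p.
\[
\frac{\|x\|\,|g^T\vartheta|}{\chi_{q+1}}\le C\Delta_{ab}\sqrt{\frac{k\log n}{\rho n}}=o(\Delta_{ab}^2).
\]
Condition on $(x,W^{-j})$ satisfying these bounds. Then $y^Tv$ is Gaussian with mean $(1+o(1))\Delta_{ab}^2$ and variance at most $(4+o(1))(\Delta_{ab}^2+2k\gamma/\alpha)/\rho$. The probability that it is below $2\delta\Delta_{ab}^2$ is at most
\[
\exp\Big(-(1-o(1))\frac{\rho\Delta_{ab}^4}{8(\Delta_{ab}^2+2k\gamma/\alpha)}\Big).
\]
Since $\Delta_{ab}\ge\Delta$, the lemma follows.
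\end{proof}

\begin{lemma}\label{lem:null}
Assume $k^2\log n=o(n-d)$. W.o.p., for all $z'\in[k]^n$,
\[
\D(W(U),W(U+V_{z'}))\le1+\frac nsH(z'|z^*).
\]
\end{lemma}

\begin{proof}
Let the $r\le k$ columns of $Q$ be an orthonormal basis of $(U+V_{z'})\cap U^\perp$. The eigenvalues $\kappa_i$ that differ from 1 are reciprocals of eigenvalues of $Q^TP''Q$, with $P''$ as in the proof of Lemma \ref{lem:proj}. We may realize $P''$ as the projection onto the row space of a standard Gaussian map $B:U^\perp\to\R^q$. On the event $\|B\|^2\le9n$, which holds w.o.p.\ and does not involve $z'$, we have $Q^TP''Q\succeq A/(9n)$. Here $A=(BQ)^TBQ$ is an $r\times r$ Wishart matrix with $q$ degrees of freedom.

Let $a_i$ be the eigenvalues of $A$. Since $9en/q\le30/\rho$, and $\log_+(1/(et))\le t-1-\log t$ for $t>0$,
\[
\D\le\sum_i\log_+\frac q{ea_i}\le\tr(A/q)-r-\log\det(A/q)=:S.
\]
Recall that $s=(q-k)/2$. By the Bartlett decomposition \cite[Theorem 3.2.14]{Mu}, $\E e^{sS}$ is a product of $r(r-1)/2$ factors $(q/k)^{1/2}$ and, for $i\le r$, the factors
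\[
\Big(\frac q{2e}\Big)^s\,\frac{\Gamma((k-i+1)/2)}{\Gamma((q-i+1)/2)}\Big(\frac qk\Big)^{(k-i+1)/2}.
\]
In this display $\Gamma$ is the Gamma function. Since $\Gamma(s+1/2)\ge(s/e)^s$, each of these factors is at most $n^{Ck}$. So $\E e^{sS}\le n^{Ck^2}$. By counting contingency tables, $\sum_{z'}e^{-nH(z'|z^*)}\le(n+1)^{k^2}$. Markov's inequality and a union bound show that $S>1+(n/s)H(z'|z^*)$ for some $z'$ with probability at most $n^{Ck^2}e^{-s}$.
\end{proof}

For the last lemma, put $x_0=\rho q^2/(30e^5n)\asymp\rho^3n$. Let $g(x)=\log x$ for $x\ge x_0$, and continue $g$ to the left of $x_0$ by its tangent line. Define $f(W)=\tr g(W)$. Then
\[
0\le f(W)-\log\det W\le\sum_i\log_+(x_0/\lambda_i(W)).
\]

\begin{lemma}\label{lem:det}
Let $V$ be a fixed subspace of dimension $k+r$ with $0\le r\le k$. Put $\Omega=\mu^T(I-P_V)\mu$, $L=\tr\Omega$ and $\varphi=\|P_U-P_V\|_F^2$. Suppose that $\|\Omega\|\le\lambda_0n$ with $\lambda_0\ge1$. For $u\ge1$, with probability at least $1-e^{-u}$,
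\[
F:=f(W(V))-f(W(U))\ge\frac{\rho L}{8\lambda_0n}-\frac{C\lambda_0u}{\rho^7n}-\frac{C\sqrt{d\varphi u}}{\rho^3n}-r\log(2/\rho).
\]
\end{lemma}

\begin{proof}
\emph{The mean.} Let $N=n-k-r$. After a rotation, $W(V)=(X+B)^T(X+B)$, where $X$ is an $N\times d$ standard Gaussian matrix. The matrix $B$ has orthogonal columns $b_i$ whose squared norms are the eigenvalues of $\Omega$, and at most $k$ of these are nonzero.

Add the vectors $b_i$ to the columns of $X$ one at a time. Let $Q_i$ project onto the orthogonal complement of the other current columns. It has rank $p=N-d+1$. At step $i$, the expected log-determinant increases by $\E\,\phi(\|Q_ib_i\|^2)$, where $\phi(t)=\E\log\chi_p^2(t)-\E\log\chi^2_p$ and $t$ is the noncentrality parameter. The Poisson mixture representation and Jensen's inequality give
\[
\phi'(t)=\E\frac1{p+2\,\mathrm{Poisson}(t/2)}\ge\frac1{n+t}.
\]
Hence $\phi(t)\ge\log(1+t/n)\ge t/(2\lambda_0n)$ for $t\le\lambda_0n$.

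The law of $Q_i$ is invariant under the rotations that fix every $b_l$ with $l\ne i$. These act on a subspace of dimension at least $n-3k$ that contains $b_i$. So $\E\|Q_ib_i\|^2\ge(1-d/(n-3k))\|b_i\|^2\ge\rho\|b_i\|^2/2$. The total increase is therefore at least $\rho L/(4\lambda_0n)$.

The matrix $W(U)$ is a central Wishart matrix with $r$ more rows than $X$. Each extra row raises the expected log-determinant by at most $\log(1+d/(q-k-1))\le\log(2/\rho)$. Integrating \eqref{smin} gives $\E f(W(U))\le\E\log\det W(U)+1/n$. Thus
\[
\E F\ge\frac{\rho L}{4\lambda_0n}-r\log(2/\rho)-\frac1n.
\]

\emph{The fluctuation.} The gradient of $A\mapsto f(A^TA)$ is $2\Phi(A)$, where $\Phi$ applies the odd function $t\mapsto t/\max(t^2,x_0)$ to the singular values. This function is $x_0^{-1}$-Lipschitz. So $\Phi$ is $x_0^{-1}$-Lipschitz in the Frobenius norm, as one sees by expanding the symmetric dilations of two matrices in their eigenbases. As a function of $G$, the variable $F$ has gradient $2\Phi((I-P_V)Y)-2\Phi((I-P_U)Y)$. Therefore
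\[
\|\nabla F\|_F^2\le4x_0^{-2}\|(P_U-P_V)Y\|_F^2\le8x_0^{-2}\big(L+\|(P_U-P_V)G\|_F^2\big).
\]
The Maurey--Pisier inequality \cite[Theorem 2.2]{Pi} states that $\E e^{t(\E F-F)}\le\E\exp(\pi^2t^2\|\nabla F\|_F^2/8)$. We have $\|P_U-P_V\|\le1$, and $\E e^{a\chi_1^2}\le e^{2a}$ for $0\le a\le1/4$. So the right side is at most $\exp(20t^2(L+d\varphi)/x_0^2)$ for $0\le t\le x_0/7$. By Chernoff's bound, with probability at least $1-e^{-u}$,
\[
F\ge\E F-C\big(\sqrt{(L+d\varphi)u}+u\big)/x_0.
\]
Finally, $C\sqrt{Lu}/x_0\le\rho L/(8\lambda_0n)+C'\lambda_0u/(\rho^7n)$.
\end{proof}

\end{document}
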